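\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Xx}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\setlist[enumerate]{topsep=4pt,itemsep=2pt,leftmargin=2em,label=\textup{(\roman*)}}

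\title{\bfseries\boldmath Radial symmetry for fractional
Caffarelli--Kohn--Nirenberg inequalities with general $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fractional Caffarelli--Kohn--Nirenberg inequality on
$\R^n$, $n\ge2$, whose energy is the Gagliardo $W^{s,p}$ seminorm with
weight $|x|^{-\alpha}|y|^{-\alpha}$. When $1\le sp<n$, we prove that
extremals exist and are all radial and monotone, for every
$0<\alpha<(n-sp)/2$ and every exponent $p<q\le np/(n-sp)$. When $sp<1$,
the same holds for $\alpha\ge(1-sp)/2$. Earlier symmetry theorems for
this weighted energy required $p=2$. The result follows from a
P\'olya--Szeg\H{o} inequality, with its equality cases, for
rearrangement with respect to the measure $|x|^{-2n\alpha/(n-sp)}\dd x$.
The inequality fails for every less singular power measure. Its proof
symmetrizes the Poisson extension of a set on the level surfaces of a
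homogeneous solution, and shows that centered balls are isoperimetric
on those surfaces. For $p=1$ we obtain the best constant and a weighted
fractional isoperimetric inequality. The range $sp+2\alpha<1$ is not
covered.
\end{abstract}

\section{Introduction}

Weights that decrease away from the origin are expected to make the
extremals of a Sobolev inequality radial. For gradient energies this has
long been known for every exponent $p$: a power change of the radius
removes the weight and only strengthens the angular derivatives. That
change of variables does not preserve a fractional difference kernel.
For weighted Gagliardo energies, radial symmetry has been proved only
for $p=2$, where the weight can be exchanged for a Hardy potential.

We prove symmetry for general $p$. Schwarz symmetrization is not
available, since Roy and Sahu~\cite{RS} showed that it can increase
these energies by an arbitrarily large factor. We rearrange instead with
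respect to the power measure that appears in the critical inequality.
The resulting P\'olya--Szeg\H{o} inequality reduces to a statement about
two nested sets, which depends on $s$ and $p$ only through $sp$. That
statement can be treated by a linear extension problem.

We begin with the symmetry theorem and the rearrangement inequalities
behind it. We then describe the argument and compare the results with
earlier work.

\subsection{The problem and the adapted rearrangement}

Throughout,
\begin{equation}\label{eq:parameters}
 n\ge2,\qquad 0<s<1,\qquad p\ge1,\qquad \sigma=sp<n,\qquad
 0<\alpha<\frac{n-\sigma}2 .
\end{equation}
The energy is
\begin{equation}\label{eq:energy}
 \E[u]=\int_{\R^n}\int_{\R^n}
 \frac{|u(x)-u(y)|^p}{|x|^\alpha\,|x-y|^{n+\sigma}\,|y|^\alpha}\dd x\dd y .
\end{equation}
Put
\begin{equation}\label{eq:mu}
 p^*=\frac{np}{n-\sigma},\qquad \nu=\frac{n-\sigma-2\alpha}p,\qquad
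 \delta=\frac{2n\alpha}{n-\sigma},\qquad \dd\mu=|x|^{-\delta}\dd x .
\end{equation}
Let $\Xx$ be the class of real measurable functions such that
$\E[u]<\infty$ and $\mu(\{|u|>\ell\})<\infty$ for every $\ell>0$. For
$p<q\le p^*$, scaling determines the norm
\[
 \|u\|_{(q)}=\left(\int_{\R^n}|u|^q|x|^{\nu q-n}\dd x\right)^{1/q},
\]
and $\|u\|_{(p^*)}$ is the norm of $L^{p^*}(\mu)$. The best constant in
the fractional Caffarelli--Kohn--Nirenberg inequality is
\begin{equation}\label{eq:K}
 K_q=\inf_{0\ne u\in\Xx}\frac{\E[u]}{\|u\|_{(q)}^p}.
\end{equation}
An \emph{extremal} is a function at which this infimum is attained.

\paragraph{Rearrangement with respect to $\mu$.}
We write $B_r$ for the open ball of radius $r$ centered at the origin,
and $\omega_{n-1}=|\Sph^{n-1}|$. If $\mu(A)<\infty$, then $A^\star$ is
the centered ball with $\mu(A^\star)=\mu(A)$. For $u\in\Xx$, the radial
nonincreasing function $u^\star$ is defined by
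$\{u^\star>\ell\}=\{|u|>\ell\}^\star$. The main results assume, in
addition to \eqref{eq:parameters}, that
\begin{equation}\label{eq:range}
 \sigma+2\alpha\ge1 .
\end{equation}
This is no restriction when $sp\ge1$.

\subsection{Symmetry of extremals}

\begin{theorem}[Existence, symmetry, and monotonicity]\label{thm:symmetry}
Assume \eqref{eq:parameters} and \eqref{eq:range}, and let $p<q\le p^*$.
Then $K_q$ is positive and attained. Up to a change of sign, every
extremal is nonnegative, radial about the origin, and nonincreasing in
$|x|$.
\end{theorem}

\begin{remark}[The test class]
By the case $q=p^*$, the class $\Xx$ consists of the functions in
$L^{p^*}(\mu)$ with finite energy. For $p>1$, Dipierro and
Valdinoci~\cite{DV} proved that $C_c^\infty(\R^n)$ is dense in this space
for the norm $\E[u]^{1/p}+\|u\|_{L^{p^*}(\mu)}$. Thus $K_q$ is also the
best constant on $C_c^\infty(\R^n)$ and on its completion. The proofs
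below do not use density.
\end{remark}

For measurable sets $A\subset\Omega$, define the interaction
\begin{equation}\label{eq:L}
 \Ll(A,\Omega)=\int_A\int_{\R^n\setminus\Omega}
 \frac{\dd y\dd x}{|x|^\alpha\,|x-y|^{n+\sigma}\,|y|^\alpha}.
\end{equation}
When $p=1$, the quantity $\Ll(\Omega,\Omega)$ is a weighted fractional
perimeter, and the extremals can be identified.

\begin{corollary}[The case $p=1$]\label{cor:one}
Let $p=1$ and $(1-s)/2\le\alpha<(n-s)/2$. For $1<q\le n/(n-s)$,
\[
 K_q=2\Ll(B_1,B_1)\left(\frac{\nu q}{\omega_{n-1}}\right)^{1/q},
\]
and the extremals are the nonzero multiples of indicator functions of
centered balls. In particular, if $0<\mu(\Omega)<\infty$, then
\[
 \Ll(\Omega,\Omega)\ge\Ll(B_1,B_1)
 \left(\frac{\mu(\Omega)}{\mu(B_1)}\right)^{(n-s)/n},
\]
with equality only for centered balls.
\end{corollary}

\subsection{The rearrangement inequalities}

\begin{theorem}[Weighted P\'olya--Szeg\H{o} inequality]\label{thm:PS}
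Assume \eqref{eq:parameters} and \eqref{eq:range}. For every $u\in\Xx$,
\begin{equation}\label{eq:PS}
 \E[u^\star]\le\E[u].
\end{equation}
Equality holds if and only if $u=u^\star$ almost everywhere or
$u=-u^\star$ almost everywhere.
\end{theorem}

The exponent $\delta$ is the least one for which such an inequality is
possible.

\begin{proposition}[Optimality of the measure]\label{prop:optimal}
Assume \eqref{eq:parameters} and let $\delta'<\delta$. If $u^\circ$
denotes rearrangement with respect to $|x|^{-\delta'}\dd x$, then
$\E[u^\circ]/\E[u]$ is unbounded on nonzero functions
$u\in C_c^\infty(\R^n)$.
\end{proposition}

Theorem~\ref{thm:PS} is deduced from the following inequality, in which
$p$ no longer appears.

\begin{theorem}[Two nested sets]\label{thm:sets}
Let $n\ge2$, $0<\sigma<n$, $0<\alpha<(n-\sigma)/2$, and
$\sigma+2\alpha\ge1$. If $A\subset\Omega$ and
$0<\mu(A)\le\mu(\Omega)<\infty$, then
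\begin{equation}\label{eq:sets}
 \Ll(A,\Omega)\ge\Ll(A^\star,\Omega^\star).
\end{equation}
If the two sides are finite and equal, then $\Omega=\Omega^\star$ up to a
null set.
\end{theorem}

\subsection{Proof strategy}

Let $U$ be the Poisson extension of $|y|^{-\alpha}\one_\Omega$, divided by
the Poisson extension of $|y|^{-\alpha}$. For every $\sigma>0$, including
$\sigma\ge2$, this function solves a second-order equation with positive
conductivity. The interaction $\Ll(A,\Omega)$ is its flux through $A$.

Horizontal hyperplanes are not suited to symmetrizing this equation. We
use the level surfaces of a second solution $z$, which vanishes on the
boundary and has boundary flux $\mu$. If $V$ is the stream function of
$z$ and $\theta$ is the direction of $x$, the equation becomes
\[
 U_{zz}+(I^2U_V)_V+D^2\Delta_\theta U=0,
\]
where $I$ and $D$ depend only on $(z,V)$. Every level surface carries the
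same measure $\dd V\dd\theta$, and this measure equals $\mu$ at $z=0$.
The term $U_{zz}$ has a constant coefficient. A comparison of
concentrations therefore applies, provided centered balls are
isoperimetric on each level surface.

We reduce that property to the Euclidean isoperimetric inequality by
proving that
\[
 I^{n/(n-1)}\text{ is strictly convex in }V,\qquad I_V\le(n-1)D .
\]
Both are statements about two hypergeometric functions of one variable.
The convexity is the main step, and it holds throughout
\eqref{eq:parameters}. Condition \eqref{eq:range} enters only in the
second inequality.

\subsection{Historical context: local and fractional symmetry results}

The local inequalities are due to Caffarelli, Kohn and
Nirenberg~\cite{CKN}. For decreasing weights and general $p$, their best
constants and radial extremals were found by Horiuchi~\cite{Hor},
Horiuchi--Kumlin~\cite{HK} and Lam--Lu~\cite{LL}. The exact symmetry
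region for increasing weights was determined by Dolbeault, Esteban and
Loss~\cite{DEL} for $p=2$. Fan, Li and Zhang~\cite{FLZ} recently
determined it for general $p$, building on the weighted isoperimetric
inequalities of Alvino et al.~\cite{ABCMP} and McGillivray~\cite{McG}.
Theorem~\ref{thm:symmetry} is a fractional counterpart of the results for
decreasing weights.

Fractional inequalities of this type were proved by
Abdellaoui--Bentifour~\cite{AB} and Nguyen--Squassina~\cite{NS}. Without
the weight, rearrangement decreases the energy for every $p$, by
Almgren--Lieb~\cite{AL}; the equality cases are in
Frank--Seiringer~\cite{FS}. With the weight and $p=2$, radial symmetry
for $\alpha\ge0$ was proved by Ghoussoub--Shakerian~\cite{GS} and
Ao--DelaTorre--Gonz\'alez~\cite{ADG}, who symmetrize $|x|^{-\alpha}u$.
De~Nitti, Glaudo and K\"onig~\cite{DGK} added nondegeneracy, stability,
and a perturbative symmetry result for $\alpha<0$. They also pointed out
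in~\cite[footnote~1]{DGK} that this symmetrization does not give
monotonicity of $u$ itself. Theorem~\ref{thm:symmetry} supplies
monotonicity under \eqref{eq:range}. We know of no earlier symmetry
theorem for \eqref{eq:K} with $p\ne2$ and $\alpha>0$.
Table~\ref{tab:known} summarizes the comparison.

\begin{table}[tbp]
\centering\small
\caption{Symmetrization for the energy \eqref{eq:energy}.}
\label{tab:known}
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Conclusion & Reference\\
\midrule
$\alpha=0$, $p\ge1$ & Schwarz symmetrization decreases $\E$ & \cite{AL,FS}\\
$\alpha>0$, $p=2$ & extremals are radial & \cite{GS,ADG}\\
$\alpha>0$, $p\ge1$ & Schwarz symmetrization fails, with any constant & \cite{RS}\\
$\alpha>0$, $p\ge1$, $sp+2\alpha\ge1$ & $\mu$-rearrangement decreases $\E$ & Theorem~\ref{thm:PS}\\
$\alpha>0$, $p\ge1$, $sp+2\alpha\ge1$ & extremals are radial and monotone & Theorem~\ref{thm:symmetry}\\
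\bottomrule
\end{tabular}
\end{table}

Several ingredients of the proof are established techniques. The
extension is that of Caffarelli and Silvestre~\cite{CS}, in the
hyperbolic form of Chang and Gonz\'alez~\cite{CG}. Dividing by a positive
solution is also the basis of the adapted metrics of Case and
Chang~\cite{CC}. Comparison of concentrations under Steiner
symmetrization goes back to Alvino, Trombetti, D\'iaz and
Lions~\cite{ATDL}. Di~Blasio--Volzone~\cite{DBV} and
V\'azquez--Volzone~\cite{VV} applied it to the unweighted extension, on
horizontal slices. Reducing weighted isoperimetry to the Euclidean case
by a change of radius follows~\cite{Hor,ABCMP}. Our contribution is the
choice of curved slices and the proof of their isoperimetric property.

\subsection{Organization}

Section~\ref{sec:extension} contains a radial estimate and constructs the
coordinates $(z,V,\theta)$. Section~\ref{sec:profile} proves the
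one-variable inequalities and the isoperimetric inequality on the slices.
Section~\ref{sec:comparison} compares concentrations, and
Section~\ref{sec:proofs} derives the results stated above.
Section~\ref{sec:questions} describes the ranges left open.

\section{A radial estimate and the flux coordinates}\label{sec:extension}

Constants $c,C>0$ may change from line to line. We use the abbreviations
\begin{equation}\label{eq:abbr}
 k=n-1,\qquad \lambda_1=\frac{n-\sigma}2,\qquad
 \lambda_2=\frac{n+\sigma}2,\qquad \Lambda=\lambda_1\lambda_2,\qquad
 \eps=1-\frac\alpha{\lambda_1}\in(0,1).
\end{equation}
Then $n-\delta=n\eps$ and $\delta-\alpha=(1-\eps)\lambda_2$. The symbol
$\dd\theta$ denotes the \emph{probability} surface measure on $\Sph^k$.

\subsection{Radial nonincreasing functions}

The next estimate gives the positivity of $K_q$ and the compactness
needed in Theorem~\ref{thm:symmetry}.

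\begin{lemma}\label{lem:radial}
Let $u\ge0$ be radial, nonincreasing, and tend to zero at infinity. Put
$v(\tau)=e^{\nu\tau}u(e^\tau)$. Then
\[
 \|v\|_{L^p(\R)}+\|v\|_{L^\infty(\R)}\le C\,\E[u]^{1/p},
 \qquad \|u\|_{(q)}^q=\omega_{n-1}\|v\|_{L^q(\R)}^q .
\]
\end{lemma}
\begin{proof}
Restrict \eqref{eq:energy} to $r/2<|x|<r$ and $2r<|y|<3r$. This part of
the energy is at least $c\,r^{\nu p}(u(r)-u(2r))^p$. Integration against
$\dd r/r$ counts each pair with weight at most $\log2$, so
\[
 \int_0^\infty r^{\nu p}\bigl(u(r)-u(2r)\bigr)^p\frac{\dd r}r\le C\E[u].
\]
Write $u(r)=\sum_{j\ge0}(u(2^jr)-u(2^{j+1}r))$. Minkowski's inequality and
$\sum2^{-j\nu}<\infty$ give the $L^p$ bound. By monotonicity,
$\|v\|_p^p\ge u(r)^pr^{\nu p}/(\nu p)$ for every $r$, which gives the
$L^\infty$ bound. The identity follows from polar coordinates.
\end{proof}

\subsection{Two homogeneous solutions}

Let $\Hyp=\{(x,h):x\in\R^n,\ h>0\}$ have the hyperbolic metric
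$h^{-2}(|\mathrm dx|^2+\mathrm dh^2)$. For $0\le g(y)\le|y|^{-\alpha}$, put
\begin{equation}\label{eq:poisson}
 \Pp g(x,h)=c_0\int_{\R^n}
 \left(\frac h{|x-y|^2+h^2}\right)^{\lambda_2}g(y)\dd y,
\end{equation}
where $c_0$ is chosen so that the same formula gives
$\Pp1=h^{\lambda_1}$. The function $f=\Pp g$ is real analytic.
Differentiation of the kernel gives
\begin{equation}\label{eq:eigen}
 \Delta_\Hyp f+\Lambda f=0,\qquad |\nabla f|_\Hyp\le\lambda_2f .
\end{equation}
The kernel of $h^{-\lambda_1}\Pp$ is a radial decreasing approximate
identity. Hence $h^{-\lambda_1}\Pp g\to g$ nontangentially at almost
every point of $\R^n$.

Use coordinates $(\tau,t,\theta)\in\R\times(0,\infty)\times\Sph^k$ given by
\[
 \rho=e^\tau,\qquad T=\tanh t,\qquad S=1-T^2,\qquad
 x=\rho T\theta,\qquad h=\rho\sqrt S .
\]
The metric becomes
$\mathrm dt^2+\cosh^2t\,\mathrm d\tau^2+\sinh^2t\,g_{\Sph^k}$. For $j=1,2$,
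the function $\rho^{\eps\lambda_j}\phi(t)$ solves the equation in
\eqref{eq:eigen} exactly when
\begin{equation}\label{eq:ode}
 \phi''+\left(\frac kT+T\right)\phi'+(\Lambda+\eps^2\lambda_j^2S)\phi=0 .
\end{equation}
The substitution $\phi=S^{\lambda_j/2}\Phi(T^2)$ gives the hypergeometric
equation with parameters $a_j=(1+\eps)\lambda_j/2$,
$b_j=(1-\eps)\lambda_j/2$, and $n/2$. We choose the solutions
\begin{equation}\label{eq:profiles}
\begin{aligned}
 \phi_1&=S^{\lambda_1/2}\Phi_1(T^2),&
 \Phi_1(\zeta)&={}_2F_1(a_1,b_1;n/2;\zeta),\\
 \phi_2&=S^{\lambda_2/2}\Phi_2(S),&
 \Phi_2(\zeta)&={}_2F_1(a_2,b_2;1+\sigma/2;\zeta).
\end{aligned}
\end{equation}
Both series have positive coefficients. The standard asymptotics at
$\zeta=1$ \cite[Section~15.4(ii)]{DLMF} give $\Phi_1(1)<\infty$ and, as
$t\downarrow0$,
\begin{equation}\label{eq:axis}
 \Phi_2'(S)\asymp T^{-n},\qquad
 \Phi_2(S)\asymp
 \begin{cases}T^{2-n},&n\ge3,\\ \log(1/T),&n=2.\end{cases}
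\end{equation}
Define
\[
 f_1=\Pp(|y|^{-\alpha})=c_1\rho^{\eps\lambda_1}\phi_1,\qquad
 f_2=c_2\rho^{\eps\lambda_2}\phi_2 .
\]
The formula for $f_1$ holds because $f_1$ is rotation invariant,
homogeneous of degree $\eps\lambda_1$, and bounded near $t=0$ on
$\{\rho=1\}$. In particular, $f_1\asymp h^{\lambda_1}\rho^{-\alpha}$. The
constant $c_2>0$ will be fixed in Lemma~\ref{lem:coordinates}.

Except on $\Phi_j$, a prime denotes differentiation in $t$. Put
$X_j=-\phi_j'/(\lambda_jT\phi_j)$.

\begin{lemma}[Monotonicity of the profiles]\label{lem:Xj}
For every $t>0$,
\[
 \frac{1+\eps^2}2<X_1<1<X_2,\qquad X_1'>0>X_2'.
\]
Both functions tend to one as $t\to\infty$.
\end{lemma}
\begin{proof}
From \eqref{eq:profiles},
\[
 X_1=1-\frac{2S}{\lambda_1}\frac{\Phi_1'(T^2)}{\Phi_1(T^2)},\qquad
 X_2=1+\frac{2S}{\lambda_2}\frac{\Phi_2'(S)}{\Phi_2(S)} .
\]
Thus $X_1<1<X_2$ and $X_2\to1$. For a series
$\Phi=\sum\gamma_m\zeta^m$ with positive coefficients, let
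$\langle\cdot\rangle$ be the mean with respect to the probabilities
$\gamma_m\zeta^m/\Phi(\zeta)$. The derivative of $\langle d_m\rangle$ in
$\log\zeta$ is the covariance of $m$ and $d_m$. For $\Phi_2$ we have
$\zeta\Phi_2'/\Phi_2=\langle m\rangle$, which is increasing in $\zeta$.
Hence $X_2'<0$. For $\Phi_1$ we have
$(1-\zeta)\Phi_1'/\Phi_1=\langle d_m\rangle$, where
\[
 d_m=\frac{(a_1+m)(b_1+m)}{n/2+m}-m
    =-\frac\sigma2+\frac{a_1b_1+n\sigma/4}{n/2+m}
\]
is decreasing. Hence $X_1'>0$, and
\[
 X_1>X_1(0)=1-\frac{(1-\eps^2)\lambda_1}n>\frac{1+\eps^2}2 .
\]
Finally, $\sum\gamma_m=\Phi_1(1)<\infty$ and $m(1-\zeta)\zeta^{m-1}\le1$.
Dominated convergence gives $(1-\zeta)\Phi_1'(\zeta)\to0$ as
$\zeta\uparrow1$, so $X_1\to1$.
\end{proof}

The geometry of the slices is expressed by the combinations
\begin{equation}\label{eq:variables}
\begin{gathered}
 X=\frac{\lambda_2X_2-\lambda_1X_1}\sigma,\qquad
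 \Gamma=\frac{2\Lambda(X_2-X_1)}\sigma,\\
 Y=k+T^2\Gamma,\qquad N=T^2X^2+\eps^2S,\qquad J=\frac{XY}N .
\end{gathered}
\end{equation}
They satisfy
\begin{equation}\label{eq:Gamma}
 \Gamma=2\lambda_1(X-X_1)=2\lambda_2(X-X_2).
\end{equation}
By Lemma~\ref{lem:Xj} and $\lambda_2<n$,
\begin{equation}\label{eq:signs}
 X>1,\qquad \Gamma>0,\qquad N\ge\eps^2,\qquad
 2nX'\le\Gamma'\le2\lambda_1X'<0 .
\end{equation}
As $t\to\infty$, we have $(X,\Gamma,Y,N)\to(1,0,k,1)$. As $t\downarrow0$,
\eqref{eq:axis} gives
\begin{equation}\label{eq:Xaxis}
 \frac c{T^2\log(1/T)}\le X\le\frac C{T^2}.
\end{equation}
Thus $Y$ is bounded, and $N\to\infty$ as $t\downarrow0$.

Equation \eqref{eq:ode} is equivalent to
$TX_j'=\lambda_j(T^2X_j^2+\eps^2S)-nX_j+n-\lambda_j$. Substituting
$\lambda_jX_j=\lambda_jX-\Gamma/2$ and using $T'=S$, we obtain
\begin{align}
 TX'&=nN-(Y+1)X,\label{eq:dX}\\
 Y'&=T^2\Gamma'+2TS\Gamma
   =T\Bigl(2\Lambda(N-1)-\Gamma\bigl(n-2S+\tfrac12T^2\Gamma\bigr)\Bigr),
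   \label{eq:dY}\\
 N'&=2T\bigl((nX-1)N-X^2Y\bigr).\label{eq:dN}
\end{align}

\subsection{Flux coordinates}

Define functions of $(\tau,t)$ by
\begin{equation}\label{eq:zV}
 z=\frac{f_2}{f_1},\qquad I=f_1^2\sinh^kt,\qquad
 V=\frac\sigma{n\eps}\,zIX\sinh t,\qquad
 D=\frac1{\sigma z\sqrt N\sinh t}.
\end{equation}
For $V>0$, let $r=r(V)$ be the radius with $\mu(B_r)=V$. We identify
$(V,\theta)$ with the point $r\theta\in\R^n$. Then
$\dd\mu=\dd V\dd\theta$.

\begin{lemma}[Flux coordinates]\label{lem:coordinates}
The map $(\tau,t)\mapsto(z,V)$ is an analytic diffeomorphism onto
$(0,\infty)^2$. For a suitable choice of $c_2$, it has the following
properties.
\begin{enumerate}
\item If $f$ solves the equation in \eqref{eq:eigen}, then $U=f/f_1$
satisfies
\begin{equation}\label{eq:main-pde}
 U_{zz}+(I^2U_V)_V+D^2\Delta_\theta U=0 .
\end{equation}
\item Everywhere, $\rho\asymp r$ and $|x-r\theta|\le Ch$. As $z\downarrow0$
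with $V$ fixed, $t\to\infty$ and $\rho\to r$. For $z\le1$ and $V$ in a
compact subset of $(0,\infty)$, one has $I\le Cz^{1/\sigma-1}$.
\item For fixed $z$, the variable $V$ increases from $0$ to $\infty$ with
$t$, and $I\to0$ as $V\downarrow0$. Along this curve,
\begin{equation}\label{eq:slice}
 \frac{\mathrm d\log f_1^2}{\mathrm dt}=T\Gamma,\qquad
 I_V=\frac{\eps Y}{\sigma zN\sinh t}>0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:variables},
\begin{equation}\label{eq:gradz}
 z_\tau=\eps\sigma z,\qquad z_t=-\sigma TXz,\qquad
 |\nabla z|=\sigma z\sqrt N .
\end{equation}
The quotient $U=f/f_1$ solves $\operatorname{div}_\Hyp(f_1^2\nabla U)=0$.
In the metric $g_2=\mathrm dt^2+\cosh^2t\,\mathrm d\tau^2$, this reads
\begin{equation}\label{eq:two-d}
 \operatorname{div}_{g_2}(I\nabla U)+\frac I{\sinh^2t}\Delta_\theta U=0 .
\end{equation}
The functions $zI$ and $V$ are homogeneous of degree $n\eps$ in $\rho$.
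Definition \eqref{eq:zV} gives the first identity below, and
\eqref{eq:two-d} for $U=z$ gives the second:
\begin{equation}\label{eq:CR}
 V_\tau=-Iz_t\cosh t,\qquad V_t=\frac{Iz_\tau}{\cosh t}.
\end{equation}
Therefore $\nabla V\perp\nabla z$ and $|\nabla V|=I|\nabla z|$. In other
words, $g_2=|\nabla z|^{-2}(\mathrm dz^2+I^{-2}\mathrm dV^2)$. Division of
\eqref{eq:two-d} by $I|\nabla z|^2$ proves \eqref{eq:main-pde}.

Write $V=\rho^{n\eps}\mathcal V(t)$, so that $\mathcal V$ is a constant
multiple of $\phi_1\phi_2X\sinh^nt$. By \eqref{eq:CR}, it is increasing,
with $\mathcal V'=O(S)$ at infinity. By \eqref{eq:axis},
$\mathcal V(0+)>0$. The ratio $\phi_2/\phi_1$ decreases from $\infty$ to
$0$. Hence $Vz^{-n/\sigma}$, which depends only on $t$, increases from
$0$ to $\infty$ with positive derivative. This proves that the map is a
diffeomorphism.

Choose $c_2$ so that $\mathcal V(\infty)=\mu(B_1)$. Then
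$r^{n\eps}=\rho^{n\eps}\mathcal V(t)/\mathcal V(\infty)$. Thus
$r\asymp\rho$ and $|r-\rho|\le C\rho S$. Since
$0\le\rho-|x|\le\rho S\le h$, we get $|x-r\theta|\le Ch$. For $z\le1$ and
$V$ in a compact set, $t$ stays away from zero. There
$z\asymp\cosh^{-\sigma}t$ and $I\asymp\cosh^{\sigma-1}t$, which proves (ii).

For fixed $z$, \eqref{eq:gradz} gives $\mathrm d\tau/\mathrm dt=TX/\eps$.
Using \eqref{eq:Gamma} and \eqref{eq:CR}, we find
\[
 \frac{\mathrm d\log f_1^2}{\mathrm dt}=2\lambda_1T(X-X_1)=T\Gamma,\qquad
 \frac{\mathrm d\log I}{\mathrm dt}=\frac YT,\qquad
 \frac{\mathrm d\log V}{\mathrm dt}=\frac{nN}{TX}.
\]
These identities and \eqref{eq:zV} give \eqref{eq:slice}. As
$V\downarrow0$, both $\rho$ and $t$ tend to zero, and so does $I$.
\end{proof}

\subsection{The extension of a set}

For a measurable set with $0<\mu(\Omega)<\infty$, define
\[
 U=U_\Omega=\frac{\Pp(|y|^{-\alpha}\one_\Omega)}{f_1}\in(0,1),
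\]
regarded as a function of $(z,V,\theta)$. The next lemma identifies
$\Ll(A,\Omega)$ as a boundary flux. It also justifies the integrations
by parts at $V=0$.

\begin{lemma}[Bounds and boundary behavior]\label{lem:U}
\leavevmode
\begin{enumerate}
\item One has $|U_z|+I|U_V|\le C/z$. The derivative $U_{zz}$ is bounded
when $V$ is bounded and $z$ lies in a compact subset of $(0,\infty)$.
\item For fixed $z$, $U\to0$ as $V\to\infty$, uniformly in $\theta$. If
$\Omega$ is bounded, the convergence is also uniform in $z$.
\item As $z\downarrow0$, $U\to\one_\Omega$ for almost every $(V,\theta)$.
\item For every measurable $A\subset\Omega$,
\begin{equation}\label{eq:flux}
 \lim_{z\downarrow0}\frac1z\int_A(1-U)\dd V\dd\theta
 =\frac{c_0}{c_2}\Ll(A,\Omega)\in[0,\infty].
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:eigen}, $|\nabla U|\le2\lambda_2$. The first bound
follows from \eqref{eq:gradz} and $N\ge\eps^2$. In the region of the
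second assertion, $t$ is bounded. There the $(\tau,t)$-derivatives of the
kernel in \eqref{eq:poisson}, up to order two, are bounded by a constant
times the kernel. The corresponding derivatives of $U$ are therefore
bounded. Moreover,
\[
 \partial_z=\frac1{\sigma z}(m_1\partial_\tau-m_2\partial_t),\qquad
 m_1=\frac{\eps S}N,\qquad m_2=\frac{TX}N .
\]
Both $m_i$ are $O(N^{-1/2})$. From \eqref{eq:dX}, $X'<0$, and the
boundedness of $Y$, we get $|X'|\le CX/T$ and then $|N'|\le CN/T$. Thus
$m_2|m_i'|\le C/(TN)$, which is bounded by \eqref{eq:Xaxis}. Applying
$\partial_z$ twice proves the claim.

(ii) If $\Omega$ is bounded, then $U\le C\rho^{\alpha-n}$ for large
$\rho$, and $\rho\asymp r(V)$. In general, write
$|y|^{-\alpha}\dd y=|y|^{\delta-\alpha}\dd\mu$ and use
\[
 |y|\le\frac{2\rho}h\bigl(|x-y|^2+h^2\bigr)^{1/2},\qquad
 0<\delta-\alpha<\lambda_2 .
\]
This gives $U_\Omega\le C\mu(\Omega)h^{-n}\rho^\delta$. For $t\ge1$ we have
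$h^{-n}\rho^\delta\asymp z^{-n/\sigma}$. Now split $\Omega$ into a bounded
set and a set of arbitrarily small $\mu$-measure.

(iii) By Lemma~\ref{lem:coordinates}(ii), the point $(x,h)$ approaches
$(r\theta,0)$ nontangentially.

(iv) The definitions of $U$ and $z$ give
\[
 \frac{1-U}z=\frac{c_0}{c_2}\frac{\rho^{\delta-\alpha}}{\Phi_2(S)}
 \int_{\R^n\setminus\Omega}\frac{|y|^{-\alpha}\dd y}{(|x-y|^2+h^2)^{\lambda_2}} .
\]
Here $\Phi_2\ge1$, $\rho\asymp r$, and
$|r\theta-y|^2\le C(|x-y|^2+h^2)$. After multiplication by the density
$r^{-\delta}$ of $\mu$, the integrand converges pointwise to $c_0/c_2$
times the integrand of \eqref{eq:L}. It is also bounded by a constant
times that integrand. Use dominated convergence if $\Ll(A,\Omega)$ is
finite, and Fatou's lemma otherwise.
\end{proof}

\section{One-variable inequalities and isoperimetry on the slices}\label{sec:profile}

This section proves the two properties of $I$ and $D$ announced in the
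introduction. We first show that $N$ decreases. This supplies the signs
needed for convexity.

\subsection{Monotonicity of the gradient}

\begin{lemma}\label{lem:N}
For every $t>0$, one has $N'<0$, $N>1$, and $J>k$.
\end{lemma}
\begin{proof}
Put $Z=X^2Y-(nX-1)N$, so that $N'=-2TZ$. Suppose that $Z=0$ at some
point. At that point, set
\[
 \kappa=\frac N{X^2}=\frac Y{nX-1}.
\]
The definition of $N$ gives
\begin{equation}\label{eq:kappa}
 \kappa-T^2=\frac{\eps^2S}{X^2},\qquad
 1-\kappa=\frac{S(X^2-\eps^2)}{X^2}>0 .
\end{equation}
Also $N>kX^2/(nX-1)>1$, because $kX^2-nX+1=(kX-1)(X-1)$.

Equation \eqref{eq:dX} becomes $TX'=-(1-\kappa)X$. Since $N'=0$ and
$2XY-nN=X(Y-\kappa)$,
\[
 \frac{TZ'}{X^2}=TY'-(1-\kappa)(Y-\kappa).
\]
By \eqref{eq:signs} and \eqref{eq:Gamma},
\[
 TY'=T^3\Gamma'+2ST^2\Gamma
 \le-(1-\kappa)T^2(\Gamma+2\lambda_1X_1)+2ST^2\Gamma .
\]
Inserting $Y=k+T^2\Gamma$ and \eqref{eq:kappa}, we obtain
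\begin{equation}\label{eq:Zprime}
 \frac{TZ'}{X^2}\le-(1-\kappa)(k-\kappa)
 +\frac{2T^2S}{X^2}\Bigl(\eps^2\Gamma-\lambda_1X_1(X^2-\eps^2)\Bigr).
\end{equation}
Lemma~\ref{lem:Xj} gives $\eps^2<X_1$ and
\[
 \Gamma=2\lambda_1(X-X_1)\le\lambda_1(2X-1-\eps^2)\le\lambda_1(X^2-\eps^2).
\]
The last term of \eqref{eq:Zprime} is therefore nonpositive, and $Z'<0$.

Every critical point of $N$ is thus a strict local minimum at which
$N>1$. Beyond such a point, $N$ would increase forever, contrary to
$N\to1$. Hence $N$ has no critical point. Since $N(0+)=\infty$, it is
decreasing and $N>1$. Finally, $Z>0$ means that $J>n-1/X$, and
$n-1/X>k$.
\end{proof}

\subsection{Convexity of the profile}

\begin{proposition}\label{prop:convex}
For every $z>0$, the function $V\mapsto I(z,V)^{n/k}$ is strictly convex.
\end{proposition}
\begin{proof}
By \eqref{eq:slice}, for fixed $z$ the derivative $(I^{n/k})_V$ is a
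positive constant times $f_1^{2/k}Y/N$. Its logarithmic derivative in $t$
is $TQ/Y$, where $Q$ is defined by
\begin{equation}\label{eq:Qdef}
 \frac{TQ}Y=\frac{T\Gamma}k+\frac{Y'}Y-\frac{N'}N .
\end{equation}
We must show that $Q>0$.

\smallskip\noindent
\textbf{Step 1. A differential identity.}
Put $b=(k-2)/(2k)$. Substitution of \eqref{eq:dY} and \eqref{eq:dN} gives
\begin{equation}\label{eq:Q}
 Q=2\Lambda(N-1)+2k-2nXY+\frac{2X^2Y^2}N-b\Gamma(k+Y).
\end{equation}
In particular, $Q\to2k-2nk+2k^2=0$ as $t\to\infty$. Differentiating,
\[
 Q'=2(2J-n)(XY)'+2(\Lambda-J^2)N'-b(k+Y)\Gamma'-b\Gamma Y'.
\]
Eliminate $N'$ by \eqref{eq:Qdef}, and write $(XY)'=YX'+JNY'/Y$. The
coefficient of $Y'/Y$ is then
\[
 2N(J^2-nJ+\Lambda)-b\Gamma Y=Q+2(\Lambda-k)+bk\Gamma .
\]
Consequently
\begin{equation}\label{eq:Qprime}
 Y\left(\frac QY\right)'
 =2(J^2-\Lambda)NT\left(\frac QY-\frac\Gamma k\right)
  +2(\Lambda-k)\frac{Y'}Y+R,
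\end{equation}
where
\[
 R=2(2J-n)YX'-b(k+Y)\Gamma'+bk\Gamma\frac{Y'}Y .
\]

\smallskip\noindent
\textbf{Step 2. Estimates at a point where $Q\le0$.}
At such a point, \eqref{eq:Qdef} and $N'<0$ give $Y'<0$. The two
expressions in \eqref{eq:dY}, together with $N>1$, yield
\begin{equation}\label{eq:Ybounds}
 |Y'|\le T^2|\Gamma'|,\qquad
 |Y'|\le T\Gamma\bigl(n+\tfrac12T^2\Gamma\bigr)\le\frac nkT\Gamma Y .
\end{equation}
We claim that
\begin{equation}\label{eq:R}
 R\le-\frac2n|Y'| .
\end{equation}
If $k\ge2$, then $b\ge0$ and the last term of $R$ is nonpositive. Use
$2J-n\ge k-1$, $|\Gamma'|\le2n|X'|$, and $Y\ge k$ to get
\[
 R\le\left(-\frac{k-1}n+\frac{k-2}k\right)Y|\Gamma'|
 =-\frac{2Y}{nk}|\Gamma'|\le-\frac2n|Y'| .
\]
If $k=1$, then $b=-1/2$ and the first term of $R$ is nonpositive. By
\eqref{eq:Ybounds} and $T^2\Gamma=Y-1$,
\[
 R\le-\frac{1+Y}2|\Gamma'|+\frac{Y-1}{2Y}|\Gamma'|\le-|\Gamma'|\le-|Y'| .
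\]
This proves \eqref{eq:R} in both cases.

\smallskip\noindent
\textbf{Step 3. Positivity.}
Note that $\Lambda<n^2/4\le k^2$. At a point where $Q\le0$,
Lemma~\ref{lem:N}, \eqref{eq:Qprime}, and \eqref{eq:R} imply
\[
 Y\left(\frac QY\right)'
 <-\frac2k(k^2-\Lambda)T\Gamma
  +\frac{2|Y'|}{nY}\bigl(n(k-\Lambda)-Y\bigr).
\]
Here $n(k-\Lambda)-Y\le k^2-n\Lambda\le k^2-\Lambda$. By the second bound
in \eqref{eq:Ybounds}, the right side is nonpositive. Thus $(Q/Y)'<0$
wherever $Q\le0$. If $Q\le0$ at one point, then $Q/Y$ would be negative
and decreasing from there on. This contradicts $Q/Y\to0$, so $Q>0$.
\end{proof}

\subsection{The angular coefficient and the isoperimetric inequality}

The following lemma is the only step that needs \eqref{eq:range}.

\begin{lemma}\label{lem:angular}
If $\sigma+2\alpha\ge1$, then $I_V\le kD$.
\end{lemma}
\begin{proof}
By \eqref{eq:zV} and \eqref{eq:slice}, the claim is $\eps Y\le k\sqrt N$.
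Since $T^2+S=1$, the Cauchy--Schwarz inequality gives
$\sqrt N\ge T^2X+\eps S$. Using \eqref{eq:Gamma}, we obtain
\[
 k\sqrt N-\eps Y\ge T^2(kX-k\eps-\eps\Gamma)
 =T^2\bigl((k-2\eps\lambda_1)(X-\eps)+2\eps\lambda_1(X_1-\eps)\bigr).
\]
Now $k-2\eps\lambda_1=\sigma+2\alpha-1\ge0$, while $X>1$ and
$X_1>(1+\eps^2)/2\ge\eps$.
\end{proof}

Fix $z$ and let $\Sigma=(0,\infty)\times\Sph^k$. For $E\subset\Sigma$ and a
function $\chi$ on $\Sigma$, write
\[
 |E|=\int_E\dd V\dd\theta,\qquad
 \Mm(E)=\int_E(I^{n/k})_V\dd V\dd\theta,\qquad
 |\nabla_*\chi|^2=I^2\chi_V^2+D^2|\nabla_\theta\chi|^2 .
\]

\begin{proposition}[Isoperimetry on a slice]\label{prop:iso}
Assume $\sigma+2\alpha\ge1$.
\begin{enumerate}
\item If $|E|=V_0\in(0,\infty)$, then $\Mm(E)\ge I(z,V_0)^{n/k}$. Equality
holds only if $E=\{V<V_0\}$ up to a null set.
\item If $\chi:\Sigma\to[0,1]$ is locally Lipschitz and vanishes for large
$V$, then
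\[
 \int_\Sigma|\nabla_*\chi|\dd V\dd\theta\ge\Mm(\{\chi=1\})^{k/n}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The density of $\Mm$ is strictly increasing in $V$ by
Proposition~\ref{prop:convex}, and $I(z,0+)=0$. This proves (i).

For (ii), map $\Sigma$ onto $\R^n\setminus\{0\}$ by $\xi=I^{1/k}\theta$.
The image of $E$ has Lebesgue measure $\omega_{n-1}\Mm(E)/n$. Polar
coordinates and Lemma~\ref{lem:angular} give
\[
 \int_{\R^n}|\nabla_\xi\chi|\dd\xi
 =\omega_{n-1}\int_\Sigma
 \Bigl(I^2\chi_V^2+\frac{I_V^2}{k^2}|\nabla_\theta\chi|^2\Bigr)^{1/2}\dd V\dd\theta
 \le\omega_{n-1}\int_\Sigma|\nabla_*\chi|\dd V\dd\theta .
\]
We may assume the right side is finite. Since $n\ge2$ and $\chi$ is
bounded, the origin is removable, and $\chi\in W^{1,1}(\R^n)$. By the
coarea formula and the Euclidean isoperimetric inequality, the left side
is at least
\[
 \omega_{n-1}\int_0^1\Mm(\{\chi>\ell\})^{k/n}\dd\ell
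 \ge\omega_{n-1}\Mm(\{\chi=1\})^{k/n}.\qedhere
\]
\end{proof}

\section{Comparison of concentrations}\label{sec:comparison}

From now on, assume $\sigma+2\alpha\ge1$. Let $0<\mu(\Omega)<\infty$,
$U=U_\Omega$, and $U^\sharp=U_{\Omega^\star}$. The function $U^\sharp$ does
not depend on $\theta$. Define
\begin{equation}\label{eq:F}
 F(z,V)=\sup_{|E|=V}\int_EU(z,\cdot),\qquad
 F^\sharp(z,V)=\int_0^VU^\sharp(z,V')\dd V',
\end{equation}
where integrals over subsets of $\Sigma$ are taken with respect to
$\dd V\dd\theta$. We will compare these functions using the operator
\[
 \mathcal A=\partial_z^2+I^2\partial_V^2 .
\]
By Lemma~\ref{lem:U}(i), $F$ is continuous and $F^\sharp$ is of class
$C^2$ on $(0,\infty)^2$. Since $I\to0$ as $V\downarrow0$, the same lemma
gives
\begin{equation}\label{eq:tip}
 I^2U_V\longrightarrow0\qquad(V\downarrow0),
\end{equation}
uniformly in $\theta$, and likewise for $U^\sharp$. Integration of
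\eqref{eq:main-pde} therefore yields $\mathcal AF^\sharp=0$.

\subsection{A differential inequality at contact points}

We show that $F$ is a viscosity subsolution of the same equation. This
formulation does not require the level sets of $U$ to be regular.

Fix $z_0$ and put $w=U(z_0,\cdot)$. This function is positive and analytic
on the connected manifold $\Sigma$, and it tends to zero as $V\to\infty$.
Its level sets are therefore null. Its decreasing rearrangement $w^*$ on
$(0,\infty)$ is continuous and strictly decreasing, and
$F(z_0,V)=\int_0^Vw^*$.

\begin{lemma}\label{lem:contact}
Let $\Psi$ be a $C^2$ function with $F\le\Psi$ near $(z_0,V_0)$ and
equality at that point. Put $E=\{w>w^*(V_0)\}$. Then, at $(z_0,V_0)$,
\begin{equation}\label{eq:contact}
 \Psi_{zz}\ge\Mm(E)^{2k/n}\max\{0,-\Psi_{VV}\}.
\end{equation}
In particular, $\mathcal A\Psi\ge0$ at that point.
\end{lemma}
\begin{proof}
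Let $\ell=w^*(V_0)$. The set $E$ has measure $V_0$, and $V$ is bounded on
it. The function $z\mapsto\Psi(z,V_0)-\int_EU(z,\cdot)$ is nonnegative
near $z_0$ and vanishes there. By Lemma~\ref{lem:U}(i),
\begin{equation}\label{eq:zz}
 \Psi_{zz}(z_0,V_0)\ge\int_EU_{zz}(z_0,\cdot).
\end{equation}

For small $\eta>0$, put
\[
 \chi_\eta=\min\{1,(w-\ell)_+/\eta\},\qquad
 E_\eta=\{w>\ell+\eta\},\qquad V_\eta=|E_\eta|<V_0 .
\]
Multiply \eqref{eq:main-pde} by $\chi_\eta$ and integrate by parts. There
is no boundary term, by \eqref{eq:tip}. The Cauchy--Schwarz inequality on
$E\setminus E_\eta$ and Proposition~\ref{prop:iso}(ii) give
\begin{equation}\label{eq:CS}
 \int_\Sigma\chi_\eta U_{zz}=\eta\int_\Sigma|\nabla_*\chi_\eta|^2
 \ge\frac\eta{V_0-V_\eta}\left(\int_\Sigma|\nabla_*\chi_\eta|\right)^2
 \ge\frac{w^*(V_\eta)-\ell}{V_0-V_\eta}\,\Mm(E_\eta)^{2k/n}.
\end{equation}
As $\eta\downarrow0$, the left side tends to $\int_EU_{zz}$, and
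$\Mm(E_\eta)\to\Mm(E)$. The volumes $V_\eta$ fill an interval with right
endpoint $V_0$.

Contact in the variable $V$ gives $\Psi_V(z_0,V_0)=\ell$. As
$V\uparrow V_0$, it also gives
\[
 \int_V^{V_0}(w^*-\ell)
 \ge\Psi(z_0,V_0)-\Psi(z_0,V)-\ell(V_0-V)
 =\bigl(-\tfrac12\Psi_{VV}+o(1)\bigr)(V_0-V)^2 .
\]
Hence
\[
 \limsup_{V\uparrow V_0}\frac{w^*(V)-\ell}{V_0-V}
 \ge\max\{0,-\Psi_{VV}\}.
\]
Together with \eqref{eq:zz} and \eqref{eq:CS}, this proves
\eqref{eq:contact}. The last assertion follows from
Proposition~\ref{prop:iso}(i).
\end{proof}

\subsection{The global comparison}

\begin{proposition}\label{prop:comparison}
One has $F\le F^\sharp$ on $(0,\infty)^2$.
\end{proposition}
\begin{proof}
Assume first that $\Omega$ is bounded. For $\eta>0$, put
$\Psi=F^\sharp+\eta(V+\sqrt z)$, so that $\mathcal A\Psi<0$. By
Lemma~\ref{lem:U}(ii), there is $V_1$ such that $U\le\eta/2$ whenever
$V\ge V_1$. Thus
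\[
 F(z,V)\le\min\{V,\ G(z)+\eta V/2\},\qquad
 G(z)=\int_{\{V<V_1\}}U(z,\cdot)\le V_1 .
\]
It follows that $F-\Psi\to-\infty$ as $z+V\to\infty$, and that
$F-\Psi\le V$. By Lemma~\ref{lem:U}(iii),
$\limsup_{z\downarrow0}G(z)\le\mu(\Omega)$ and
\[
 F^\sharp(z,V)\longrightarrow\min\{V,\mu(\Omega)\}\qquad(z\downarrow0),
\]
uniformly for bounded $V$. Hence $\limsup(F-\Psi)\le0$ at every boundary
point of the quadrant. If $F-\Psi$ had a positive supremum, it would be
attained in the interior. A vertical translate of $\Psi$ would then touch
$F$ from above, contradicting Lemma~\ref{lem:contact}. Letting
$\eta\downarrow0$ proves the assertion for bounded sets.

In general, let $\Omega_j=\Omega\cap B_j$. The corresponding functions
satisfy $F_j\le F_j^\sharp\le F^\sharp$, because
$\Omega_j^\star\subset\Omega^\star$. Monotone convergence gives
$F_j\uparrow F$.
\end{proof}

\subsection{Strict comparison at the boundary}

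The equality cases require a gap of order $z$, since the interaction is a
first derivative at $z=0$.

\begin{proposition}\label{prop:strict}
Suppose $\mu(\Omega\triangle\Omega^\star)>0$. Then, for every $V_0>0$,
\[
 \liminf_{z\downarrow0}\frac{F^\sharp(z,V_0)-F(z,V_0)}z>0 .
\]
\end{proposition}
\begin{proof}
Put $H=F^\sharp-F\ge0$. We first show that $H\not\equiv0$. Otherwise,
Lemma~\ref{lem:contact} applies at every point with $\Psi=F^\sharp$. For
fixed $z$, the function $F^\sharp_V=w^*$ is strictly decreasing, so
$F^\sharp_{VV}<0$ on a dense set of volumes $V'$. At these volumes,
\eqref{eq:contact} and $\mathcal AF^\sharp=0$ force equality in
Proposition~\ref{prop:iso}(i). Thus $\{w>w^*(V')\}=\{V<V'\}$ up to a null
set. It follows that $U=w^*(V)=U^\sharp$ on every slice. By
Lemma~\ref{lem:U}(iii), $\Omega=\Omega^\star$ almost everywhere, a
contradiction.

By Lemma~\ref{lem:contact}, $H$ is a viscosity supersolution of
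$\mathcal AH=0$. The operator is locally uniformly elliptic and has no
lower-order terms. A nonnegative supersolution of such an operator on a
connected open set is either zero or positive everywhere
\cite[Proposition~4.9]{CaCa}. Therefore $H>0$.

On the rectangle $0<z<z_1\le1$, $|V-V_0|<V_0/2$, consider
\[
 \psi=z\left(1-\frac{8(V-V_0)^2}{V_0^2}\right)+Mz^{1+2/\sigma}.
\]
Lemma~\ref{lem:coordinates}(ii) gives $zI^2\le Cz^{2/\sigma-1}$ there, with
$C$ independent of $z_1$. Hence $\mathcal A\psi>0$ if $M$ is large. Next
choose $z_1$ with $Mz_1^{2/\sigma}\le1$. Then $\psi\le0$ on the sides
$|V-V_0|=V_0/2$, and $\psi=0$ at $z=0$. For some $c>0$, we also have
$H\ge c\psi$ on $z=z_1$. The function $H-c\psi$ cannot have an interior
minimum, because $H$ is a supersolution and $\mathcal A\psi>0$. Thus
$H\ge c\psi$ on the rectangle, and $H(z,V_0)\ge cz$.
\end{proof}

\section{Proofs of the rearrangement and symmetry theorems}\label{sec:proofs}

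\subsection{Proof of Theorem~\ref{thm:sets}}

Let $V_0=\mu(A)$. Regarded as subsets of $\Sigma$, the set $A$ has measure
$V_0$ and $A^\star=\{V<V_0\}$. By \eqref{eq:F},
\[
 \int_A(1-U)\ge V_0-F(z,V_0)
 =\int_{A^\star}(1-U^\sharp)+F^\sharp(z,V_0)-F(z,V_0).
\]
Divide by $z$ and let $z\downarrow0$. Formula \eqref{eq:flux} gives
\[
 \Ll(A,\Omega)\ge\Ll(A^\star,\Omega^\star)
 +\frac{c_2}{c_0}\liminf_{z\downarrow0}\frac{F^\sharp(z,V_0)-F(z,V_0)}z .
\]
The last term is nonnegative by Proposition~\ref{prop:comparison}. By
Proposition~\ref{prop:strict}, it is positive unless
$\Omega=\Omega^\star$ up to a null set.\qed

\subsection{Proof of Theorem~\ref{thm:PS}}

We have $\E[|u|]\le\E[u]$, with strict inequality if $u$ takes both signs
on sets of positive measure. We may therefore assume $u\ge0$ and
$u\not\equiv0$. Put $\Omega_\ell=\{u>\ell\}$. As in~\cite{AL,FS}, we
express the energy through level sets. For $p>1$ and $a>a'\ge0$,
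\[
 (a-a')^p=p(p-1)\iint_{a'\le\ell'<\ell<a}(\ell-\ell')^{p-2}\dd\ell\dd\ell'.
\]
Tonelli's theorem then gives
\begin{equation}\label{eq:layer}
 \E[u]=\begin{cases}
 \displaystyle2p(p-1)\iint_{0<\ell'<\ell}(\ell-\ell')^{p-2}
   \Ll(\Omega_\ell,\Omega_{\ell'})\dd\ell\dd\ell',&p>1,\\[4mm]
 \displaystyle2\int_0^\infty\Ll(\Omega_\ell,\Omega_\ell)\dd\ell,&p=1.
 \end{cases}
\end{equation}
The same formula holds for $u^\star$, with $\Omega_\ell^\star$ in place of
$\Omega_\ell$. Theorem~\ref{thm:sets} proves \eqref{eq:PS}. If equality
holds, the two integrands are finite and equal almost everywhere. Hence
$\Omega_\ell=\Omega_\ell^\star$ up to a null set for almost every $\ell>0$,
and $u=u^\star$. The converse is immediate.\qed

\subsection{Proof of Theorem~\ref{thm:symmetry}}

The density of $|x|^{\nu q-n}\dd x$ with respect to $\mu$ is
$|x|^{-\nu(p^*-q)}$, which is nonincreasing. The Hardy--Littlewood
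rearrangement inequality, Lemma~\ref{lem:radial}, and
Theorem~\ref{thm:PS} give
\begin{equation}\label{eq:chain}
 \|u\|_{(q)}\le\|u^\star\|_{(q)}\le C\E[u^\star]^{1/p}\le C\E[u]^{1/p}.
\end{equation}
Thus $K_q>0$. It is finite because $\Xx$ contains
$C_c^\infty(\R^n\setminus\{0\})$. If $u$ is an extremal, then
\[
 \E[u]=K_q\|u\|_{(q)}^p\le K_q\|u^\star\|_{(q)}^p\le\E[u^\star].
\]
The equality statement of Theorem~\ref{thm:PS} gives $u=\pm u^\star$.

For existence we use Lieb's argument~\cite{Lieb}. By \eqref{eq:chain},
there is a minimizing sequence with $u_j=u_j^\star$ and
$\|u_j\|_{(q)}=1$. The functions $v_j$ of Lemma~\ref{lem:radial} are
bounded in $L^p\cap L^\infty$. Since
$\|v_j\|_q^q\le\|v_j\|_\infty^{q-p}\|v_j\|_p^p$, we have
$\|v_j\|_\infty\ge c$. The dilations
$u\mapsto\lambda^\nu u(\lambda\,\cdot)$ preserve $\E$ and
$\|\cdot\|_{(q)}$. We may thus arrange that
\[
 u_j\ge c/2\ \text{ on }B_1,\qquad u_j(x)\le C|x|^{-\nu}.
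\]
By Helly's selection theorem and Fatou's lemma, a subsequence converges
almost everywhere to some $u\in\Xx\setminus\{0\}$. Put
$m=\|u\|_{(q)}^q\in(0,1]$. The Brezis--Lieb lemma~\cite{BL}, applied to the
energy and to the norm, yields
\[
 K_q=\E[u]+\lim_{j\to\infty}\E[u_j-u]
 \ge K_q\bigl(m^{p/q}+(1-m)^{p/q}\bigr).
\]
Since $p<q$, this forces $m=1$ and $\E[u]=K_q$.\qed

\subsection{Proofs of Corollary~\ref{cor:one} and Proposition~\ref{prop:optimal}}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
For $p=1$, indicator functions of centered balls have finite energy. By
scaling they all have the same quotient $K$, which is the constant
displayed in the corollary. If $u=u^\star$, then \eqref{eq:layer} and
Minkowski's inequality give
\[
 \E[u]=K\int_0^\infty\|\one_{\{u>\ell\}}\|_{(q)}\dd\ell\ge K\|u\|_{(q)} .
\]
As $q>1$, equality requires all nonempty superlevel sets to coincide.
Theorem~\ref{thm:symmetry} now identifies $K_q$ and its extremals. The
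isoperimetric statement is the case $q=n/(n-s)$, $u=\one_\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
We rescale the translated test functions used in~\cite[Theorem~1]{RS} for
$\delta'=0$. Fix $|e|=1$ and $\varphi\in C_c^\infty(B_2)$ with
$0\le\varphi\le1$ and $\varphi=1$ on $B_1$. For large $R$, put
\[
 L=R^{\delta'/n}=o(R),\qquad u_R(x)=\varphi\bigl((x-Re)/L\bigr).
\]
The set $\{u_R=1\}$ has $|x|^{-\delta'}\dd x$-measure at least $c$. Hence
$u_R^\circ=1$ on a fixed ball, and Lemma~\ref{lem:radial} gives
$\E[u_R^\circ]\ge c$. To estimate $\E[u_R]$, take $x$ in the support of
$u_R$ and split the $y$-integral at $|y-Re|=R/2$. This gives
\[
 \E[u_R]\le CR^{-2\alpha}L^{n-\sigma}+CL^nR^{-2\alpha-\sigma}
 \le CR^{-(\delta-\delta')(n-\sigma)/n}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}

We have not proved the main results when $sp<1$ and
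$0<\alpha<(1-sp)/2$. Proposition~\ref{prop:convex} remains valid in this
range, but the proof of Lemma~\ref{lem:angular} does not apply. We know
of no counterexample to Theorem~\ref{thm:sets} there. A proof by the
present method would need an isoperimetric inequality on the slices that
goes beyond comparison with Euclidean space, as~\cite{FLZ} does for power
weights. The case $n=1$ is also not treated.

For $\alpha<0$, symmetry breaking occurs already when $p=2$ \cite{ADG}.
The flux coordinates suggest a way to look for explicit symmetry regions
with general $p$, by choosing the degrees of homogeneity of $f_1$ and
$f_2$ independently. Finally, Theorem~\ref{thm:symmetry} reduces
\eqref{eq:K} to a problem in one variable. It does not decide whether the
extremal is unique up to dilations and multiples when $p>1$.

\end{document}
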